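\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}
\def\Pc{\mathcal{P}}\def\Ic{\mathcal{I}}\def\Rc{\mathcal{R}}\def\Cc{\mathcal{C}}
\def\ud{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{\bf Fixed-domain Minimax Rates for the Principal Irregular Term of a Gaussian Field with Nugget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic principle of geostatistics is that one densely sampled realization reveals the behavior of the covariance at small distances. We determine how accurately it does so when that behavior is all that is assumed. A Gaussian field on $[0,1]^d$, possibly nonstationary, is observed with noise at $n$ stratified sites. Its covariance has a principal irregular term of unknown order $2\nu$ and a remainder of order $2\nu+\beta$. The minimax rate for the smoothness $\nu$ is $n^{-a/\max(2d,\,4\nu+d+a)}$, where $a=2\beta d/(4\nu+d+2\beta)$. This is polynomially slower than the Mat\'ern rate for every $\beta$. We also find the exact rates for the microergodic coefficient and the nugget, and the larger values of $a$ that result from isotropy (for $\nu\ge 1/4$) or from regularity away from the diagonal. Explicit quadratic variations attain all these rates and yield posterior contraction for general covariance families. The lower bounds use stationary fields with sparse spectra, constructed by discrepancy theory.
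\end{abstract}

\section{Introduction}\label{sec:intro}
Spatial measurements are commonly modeled as a Gaussian field plus independent errors,
\begin{equation}\label{eq:model}
Y(s_i)=X(s_i)+\varepsilon(s_i),\qquad s_1,\ldots,s_n\in D=[0,1]^d .
\end{equation}
Here $X$ has continuous mean and covariance functions, both unknown. The errors are independent $\mathcal N(0,\tau)$ variables, independent of $X$, and the nugget $\tau$ is also unknown. We work under fixed-domain asymptotics, in which the sites fill $D$ as $n\to\infty$.

In general only part of the covariance can be learned in this regime. For the Mat\'ern model in dimension $d\le3$, the variance $\sigma^2$ and inverse range $\alpha$ enter that part only through the microergodic parameter $\theta=\sigma^2\alpha^{2\nu}$ \citep{Zhang04}. The usual explanation, due to \citet{Mat89} and \citet{Stein99}, makes no reference to a parametric family. Near the origin a typical covariance function has the form
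\begin{equation}\label{eq:pit}
K(t)=\text{polynomial}+\theta G_\nu(t)+O(|t|^{2\nu+\beta}),
\end{equation}
where $G_\nu(t)$ is a constant multiple of $|t|^{2\nu}$, or of $|t|^{2\nu}\log|t|$ if $\nu$ is an integer. The data determine the \emph{principal irregular term} $\theta G_\nu$, and the Mat\'ern family is a convenient way to parametrize it. This leads to the question of the present paper: how accurately can $\nu$, $\theta$ and $\tau$ be estimated if only \eqref{eq:pit} is known?

The parametric version of the question is now well understood. The rate $n^{-d/(4\nu+2d)}$ for the maximum likelihood estimator of $\theta$ was found on grids by \citet{Chen00} for the exponential covariance, and by \citet{Tang21} under an eigenvalue assumption. \citet{LSZ22} obtained posterior contraction on stratified designs for the isotropic Mat\'ern model with known $\nu$, at a rate close to $n^{-d/(8\nu+2d)}$. They reduced contraction to the existence of estimators with exponential tails. They asked for the optimal rate, for unknown $\nu$, for anisotropic and nonstationary models, and for a nonparametric class defined through the principal irregular term. \citet{Cas26a,Cas26b} has since developed identification and efficient likelihood and Bayesian inference for stationary models whose spectral densities have power-law expansions. He also reports concurrent minimax results of Qaqish and coauthors for the Mat\'ern model with nugget. \citet{SW26} prove local asymptotic normality for noiseless data on grids.

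Quadratic variations need no parametric family \citep{IL97,KW97,CW00,Loh15}, and they have been adapted to irregular sites and to noise \citep{LSW21,LS23}. Their analysis nevertheless uses more than \eqref{eq:pit}. It bounds derivatives of the covariance at positive lags, just as the likelihood theory bounds a spectral density. These assumptions make increments in different parts of $D$ nearly independent. To our knowledge, the minimax rate without them has not been determined, even for stationary processes on an interval.

The main contribution of this paper is to determine it. The answer is expressed by an effective dimension $a\le d$: in the worst case, the field supplies about $h^{-a}$ independent pieces of information at scale $h$, where a Mat\'ern field supplies $h^{-d}$. We find $a$ under the local expansion alone, under isotropy, and under the classical off-diagonal conditions. In the first two cases $a<d$ for every $\beta$. The customary global assumptions are therefore responsible for a power of $n$ in the known rates. The proof has two parts.

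First, we construct estimators of $(\nu,\theta,\tau)$ with exponential tails. Their variance is controlled by positive definiteness, which limits the correlations at long range once those at short range are known. The estimators allow an unknown trend and a coefficient that varies with location and, when $\nu\ge d/4$, with direction. Through the reduction of \citet{LSZ22} they give posterior contraction rates for general covariance families.

Second, we construct stationary fields that satisfy \eqref{eq:pit} with as few frequencies as possible. This is a quadrature problem for the spectral measure. We solve it by iterated partial coloring, which loses no logarithmic factor.

Section \ref{sec:theory} states the minimax theorem. Section \ref{sec:est} gives the estimators and the posterior contraction rates, and Section \ref{sec:disc} discusses what remains open. All proofs are in the Supplementary Material that follows the main text.

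\section{General Theory for Fixed-Domain Minimax Rates}\label{sec:theory}
Fix $0<\nu_-<\nu_+$, $\beta>0$, $M>1$, $L>0$ and an even integer $k>\nu_++\max(\beta,d)/2$. We write $|\cdot|$ for the Euclidean norm and $\mathbb B(x,T)$ for the closed ball with center $x$ and radius $T$.

\begin{assumption}\label{as:design}
The design is stratified: $n=m^d$, and each of the $m^d$ half-open cubic cells of side $1/m$ in $D$ contains one site.
\end{assumption}
We call the designs \emph{separated} if, for a fixed $\varrho>0$, distinct sites are at least $\varrho/m$ apart.

To state \eqref{eq:pit} without stationarity, we use increments. A \emph{contrast} is a compactly supported finite signed measure $\mu$ that annihilates all polynomials of degree less than $k$. Let $\|\mu\|$ be its total variation, $\mu(X)=\int X\ud\mu$ and $\widehat\mu(\omega)=\int e^{\imath\omega\cdot s}\mu(\ud s)$. If $\mu$ is supported in a ball of radius $T$, Taylor's formula gives
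\begin{equation}\label{eq:muhat}
|\widehat\mu(\omega)|\le\|\mu\|\min(1,T|\omega|)^k .
\end{equation}
For a bounded even function $\vartheta$ on the unit sphere $S^{d-1}$, put
\[
Q_{\nu,\vartheta}(\mu,\mu')=c_\nu\int_{\RR^d}\widehat\mu(\omega)\overline{\widehat{\mu'}(\omega)}\,
\frac{\vartheta(\omega/|\omega|)}{|\omega|^{2\nu+d}}\,\ud\omega,\qquad
c_\nu=\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)} .
\]
For $\vartheta\equiv1$ we write $Q_\nu$. It equals $\iint G_\nu(s-t)\mu(\ud s)\mu'(\ud t)$, with the normalization that makes $\theta=\sigma^2\alpha^{2\nu}$ in the Mat\'ern model.

\begin{assumption}\label{as:pit}
We have $\nu\in[\nu_-,\nu_+]$ and $\tau\in[1/M,M]$. There is a measurable $\vartheta:D\times S^{d-1}\to[1/M,M]$, even in its second argument, such that
\begin{equation}\label{eq:P}
\big|\Var\mu(X)-Q_{\nu,\vartheta(x,\cdot)}(\mu,\mu)\big|+\{\EE\mu(X)\}^2\le L\|\mu\|^2T^{2\nu+\beta}
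\end{equation}
for all $x\in D$, $T>0$ and contrasts $\mu$ supported in $D\cap\mathbb B(x,T)$. If $\nu<d/4$, then $\vartheta$ depends only on its first argument.
\end{assumption}
The microergodic coefficient $\theta$ is defined as the average of $\vartheta$ over $D\times S^{d-1}$. The condition on the mean holds for a trend that is H\"older of order $\nu+\beta/2$. In the following examples $L$ and $M$ are taken large enough.

\begin{example}\label{ex:stat}
Every stationary covariance satisfying \eqref{eq:pit} obeys the variance bound in \eqref{eq:P} with $\vartheta\equiv\theta$, because $\mu\otimes\mu$ annihilates polynomials of degree less than $2k$. By \eqref{eq:muhat}, the bound also holds for a spectral density $c_\nu\vartheta(\omega/|\omega|)|\omega|^{-2\nu-d}+O(|\omega|^{-2\nu-d-\beta})$. This includes isotropic and geometrically anisotropic Mat\'ern covariances, with any $\beta\le2$.
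\end{example}

\begin{example}\label{ex:nonstat}
Let $\nu<1$ and $\beta\le1$. Suppose that $\Var\{X(s)-X(t)\}=|\mathsf A(s)(s-t)|^{2\nu}+O(|s-t|^{2\nu+\beta})$, where $\mathsf A$ is a $\beta$-H\"older field of invertible matrices. Then the variance bound in \eqref{eq:P} holds with $\vartheta(x,\zeta)$ proportional to $|\det\mathsf A(x)|^{-1}|\mathsf A(x)^{-\top}\zeta|^{-2\nu-d}$. Smooth deformations of Mat\'ern fields with $\nu<1$ are of this kind.
\end{example}

\begin{example}\label{ex:riemann}
Riemann's function is a covariance function on $\RR$, and
\[
\sum_{j\ge1}j^{-2}\cos(j^2t)=\pi^2/6-(\pi|t|/2)^{1/2}+O(|t|^{3/2});
\]
see \citet{Dui91}. It satisfies \eqref{eq:pit} with $\nu=1/4$ and $\beta=1$, although the field has only $h^{-1/2}$ frequencies below $1/h$.
\end{example}

We compare Assumption \ref{as:pit} with two ways of adding global information.

\begin{assumption}\label{as:iso}
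The covariance of $X$ is the restriction to $D$ of a stationary isotropic covariance on $\RR^d$, and $\vartheta$ is constant.
\end{assumption}

\begin{assumption}\label{as:reg}
If $x,y\in D$, $|x-y|\ge4T$, and $\mu,\mu'$ are contrasts supported in $D\cap\mathbb B(x,T)$ and $D\cap\mathbb B(y,T)$, then
\[
|\Cov\{\mu(X),\mu'(X)\}|\le L\|\mu\|\|\mu'\|\,T^{2\nu}\big\{T^\beta+(T/|x-y|)^d\big\}.
\]
\end{assumption}
Assumption \ref{as:reg} is a weak form of the classical condition that the derivatives of the covariance of order $k$ in each argument are $O(|s-t|^{2\nu-2k})$. That condition implies it by Taylor's formula, and one may add any kernel that is H\"older of order $2\nu+\beta$ on $D\times D$.

Let $\Pc$ be the class of models \eqref{eq:model} satisfying Assumption \ref{as:pit}. Let $\Ic$ and $\Rc$ be its subclasses satisfying Assumptions \ref{as:iso} and \ref{as:reg}, respectively. Define
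\begin{equation}\label{eq:a}
\gamma=\frac{2\beta}{4\nu+d+2\beta},\qquad
a=\begin{cases}d\gamma&\text{for }\Pc,\\ \min(2\beta,\,d-1+\gamma)&\text{for }\Ic,\\ \min(2\beta,\,d)&\text{for }\Rc,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:b}
b_1=\frac{a}{\max(2d,\;4\nu+d+a)},\qquad b_2=\min\Big(\frac12,\;\frac{4\nu+a}{2d}\Big).
\end{equation}
These are Lipschitz functions of $\nu$. In particular, moving $\nu$ by $1/\log n$ changes $n^{-b_1}$ and $n^{-b_2}$ by bounded factors.

\begin{theorem}[Fixed-domain Minimax Rates]\label{thm:main}
Suppose that Assumption \ref{as:design} holds, and let $\Cc$ be one of $\Pc$, $\Ic$ and $\Rc$.

\noindent(i) If $\Cc=\Ic$, suppose that $\nu_-\ge1/4$. There are constants $C,c,n_0$, depending only on $d,k,\nu_\pm,\beta,M,L$, such that the estimators of Section \ref{sec:construct} satisfy
\[
|\widehat\nu_n-\nu|\le Czn^{-b_1},\qquad
|\widehat\theta_n-\theta|\le Czn^{-b_1}\log n,\qquad
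|\widehat\tau_n-\tau|\le Czn^{-b_2}
\]
with probability at least $1-Ce^{-z}$, for every model in $\Cc$, all $n\ge n_0$ and all $1\le z\le n^c$.

\noindent(ii) Suppose that $L\ge L_0(d,k,\nu_\pm,\beta)$. Fix $\nu_0\in(\nu_-,\nu_+]$ and evaluate $a,b_1,b_2$ at $\nu_0$. If $4\nu_0+a<d$, suppose that the designs are separated. Let $(\eta,r_n)$ be any of
\[
(\nu,\,n^{-b_1}),\qquad(\theta,\,n^{-b_1}\log n),\qquad(\tau,\,n^{-b_2}).
\]
Then there is $c>0$ such that, for all large $n$,
\[
\inf_{\widetilde\eta}\ \sup\ \PP\big(|\widetilde\eta-\eta|\ge cr_n\big)\ge1/4 .
\]
The infimum is over all estimators. The supremum is over the centered stationary models in $\Cc$ with constant $\vartheta$ and $|\nu-\nu_0|\le1/\log n$.

\noindent(iii) If $\nu$ is known, both statements about $\theta$ hold with the factor $\log n$ removed.
\end{theorem}

The parametric exponent $d/(4\nu+2d)$ corresponds to $a=d$. It is reached in $\Rc$ exactly when $\beta\ge d/2$, and it is never reached in $\Pc$ or $\Ic$. Consequently no $95\%$ interval whose length has the parametric order can be uniformly valid over $\Pc$ or $\Ic$. The nugget can be estimated at rate $n^{-1/2}$ exactly when $4\nu+a\ge d$. Since the lower bound uses stationary fields and the upper bound over $\Pc$ does not assume stationarity, stationarity alone does not improve any of the rates.

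The differences are large in ordinary cases. For a variogram that is linear at the origin with a quadratic remainder, so that $\nu=1/2$ and $\beta=1$, the values of $b_1$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
&local expansion only ($\Pc$)&isotropic ($\Ic$)&regular ($\Rc$)\\\hline
$d=1$&$2/17$&$2/17$&$1/4$\\
$d=2$&$1/7$&$1/4$&$1/3$
\end{tabular}
\end{center}

The exponent $\gamma$ arises from the identity
\begin{equation}\label{eq:gamma}
(1-\gamma)(2\nu+\beta)=2\nu+d\gamma/2 .
\end{equation}
A window of side $T$ contains $(T/h)^d$ increments of scale $h$, and \eqref{eq:P} determines their correlations up to $T^{2\nu+\beta}/h^{2\nu}$. Averaging their squares is guaranteed to help until this uncertainty equals $(h/T)^{d/2}$, which happens at $T=h^{1-\gamma}$. The window then contains $h^{-d\gamma}$ increments. Part (ii) shows that, in the worst case, no estimator can exploit a larger number. In Example \ref{ex:riemann}, $d\gamma=1/2$ matches the count of frequencies. Since $d\gamma<2\beta$, the loss in $\Pc$ comes from variance rather than from bias.

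\section{Quadratic Variation Estimators for the Principal Irregular Term}\label{sec:est}

\subsection{Construction of Estimators}\label{sec:construct}
We combine two existing ideas. We compare the energies of locally averaged data at two adjacent scales, chosen with a pilot estimate, as \citet{GH07} do for noisy fractional Brownian motion. We remove the nugget by multiplying contrasts based on disjoint sets of sites, as in \citet{LS23} and \citet{LSZ22}.

Split the sites into $S^0$ and $S^1$ by the parity of the first index of their cell. By local polynomial reproduction \citep[Theorem 3.14]{Wen05}, for large $m$, each $s\in D$ and $e\in\{0,1\}$, there are numbers $u_i^e(s)$ with the following properties. They vanish unless $s_i\in S^e$ and $|s_i-s|\le C/m$; they satisfy $\sum_i|u_i^e(s)|\le C$; and $\sum_iu_i^e(s)f(s_i)=f(s)$ for every polynomial $f$ of degree less than $2k$. We take the solution of least Euclidean norm, which is measurable in $s$.

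Fix a nonzero, nonnegative, smooth radial function $\psi_0$ supported in $\mathbb B(0,1/4)$, and let $\psi=\Delta^{k/2}\psi_0$. Then $\psi$ is the density of a contrast, and $|\widehat\psi(\omega)|\ge c|\omega|^k$ for $|\omega|\le1$. For a dyadic number $h=2^{-J}$, divide $D$ into blocks $B$ of side $h$ with centers $x_B$, and set
\[
w^e_{B,i}=h^{-d}\int\psi\Big(\frac{s-x_B}{h}\Big)u_i^e(s)\,\ud s,\qquad
\mu_B^e=\sum_iw^e_{B,i}\delta_{s_i},\qquad
Z_B^e=\sum_iw^e_{B,i}Y(s_i).
\]
We use only scales with $R=mh\ge R_0$, where $R_0$ is a large constant depending on $d,k,\nu_\pm,M$. The $\mu_B^e$ are then contrasts with disjoint supports, and
\begin{equation}\label{eq:weights}
\operatorname{supp}\mu_B^e\subset\mathbb B(x_B,3h/8),\qquad\|\mu_B^e\|\le C,\qquad|w_B^e|^2\le C\max_i|w_{B,i}^e|\le\frac{C}{nh^d}.
\end{equation}
For $v\in[\nu_-,\nu_+]$ define the known quantities
\[
g(v)=Q_v(\psi,\psi),\qquad g_B^{ee'}(v)=Q_v(\mu_B^e,\mu_B^{e'})/\{h^{2v}g(v)\}.
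\]

\begin{lemma}\label{lem:filter}
Uniformly in the design, $B$, $e$, $e'$ and $v$:

\noindent(i) $|g_B^{ee'}(v)-1|+|\partial_vg_B^{ee'}(v)|\le CR^{-\nu_-}$, where $C$ depends only on $d,k,\nu_\pm$;

\noindent(ii) if $\vartheta:S^{d-1}\to[0,M]$ is even with average $\bar\vartheta$, then
$|Q_{v,\vartheta}(\mu_B^e,\mu_B^{e'})-\bar\vartheta\,Q_v(\mu_B^e,\mu_B^{e'})|\le Ch^{2v}R^{-2v-d}$.
\end{lemma}

The quadratic variation at scale $h$ is
\[
V_h(v)=h^d\sum_BZ_B^0Z_B^1/g_B^{01}(v).
\]
Let $\widehat\nu(h)$ be the smallest minimizer of $|V_{2h}(v)-4^vV_h(v)|$ over $[\nu_-,\nu_+]$. Let $\widehat\theta(h,v)$ be the point of $[1/M,M]$ closest to $V_h(v)/\{h^{2v}g(v)\}$.

It remains to choose the scale. Write $a(v)$ for \eqref{eq:a} at $\nu=v$. Let $h_0$, $h_*$ and $h(v)$ be obtained by rounding
\[
R_0/m,\qquad n^{-1/(2\nu_++d)},\qquad\max\big\{R_0/m,\ n^{-2/(4v+d+a(v))}\big\},
\]
respectively, up to dyadic numbers. With $\widehat h=h(\widehat\nu(h_*))$, our estimators are
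\[
\widehat\nu_n=\widehat\nu(\widehat h),\qquad
\widehat\theta_n=\widehat\theta(\widehat h,\widehat\nu_n),\qquad
\widehat\tau_n=\frac{\sum_BZ_B^0\{Z_B^0-r_B(\widehat\nu_n)Z_B^1\}}{\sum_B|w_B^0|^2},
\]
where $r_B=g_B^{00}/g_B^{01}$ and the last two sums use the finest scale $h_0$. If $\nu$ is known, we estimate $\theta$ by $\widehat\theta(h(\nu),\nu)$.

The three classes enter the analysis only through the following bound on a Frobenius norm.

\begin{proposition}\label{prop:frob}
Under the conditions of Theorem \ref{thm:main}(i), the covariance matrix $\Gamma_h$ of $(\mu_B^e(X))_{B,e}$ satisfies $h^d\|\Gamma_h\|_F\le Ch^{2\nu+a/2}$.
\end{proposition}

The class and $\beta$ are used only to select $\widehat h$, and the method of \citet{Lep90} can replace them. Let $\check h$ be the largest dyadic $h\in[h_0,h_*]$ such that
\[
|\widehat\nu(h)-\widehat\nu(h')|\le(\log\log n)^2\,n^{-1}(h')^{-2\widehat\nu(h_*)-d/2}\quad\text{for all dyadic }h'\in[h_0,h).
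\]

\begin{proposition}\label{prop:adapt}
For each $\Cc$, $\beta$ and $L$ allowed in Theorem \ref{thm:main}(i), we have $|\widehat\nu(\check h)-\nu|\le C(\log\log n)^2n^{-b_1}$ with probability tending to one, uniformly over $\Cc$.
\end{proposition}

\subsection{Posterior Contraction Rates for General Covariance Families}
Let $\Pi$ be a prior on a measurably parametrized subfamily of $\Cc$, not depending on $n$. Let the true model $\PP_0\in\Cc$ have parameters $(\nu_0,\theta_0,\tau_0)$. Denote by $\mathcal U(\delta)$ the set of models whose mean function, covariance function and nugget are all uniformly within $\delta$ of the true ones.

\begin{assumption}\label{as:prior}
There is $p_0>0$ such that $\Pi\{\mathcal U(\delta)\}\ge\delta^{p_0}$ for all small $\delta$.
\end{assumption}

\begin{theorem}[Posterior Contraction Rates]\label{thm:post}
Suppose that the conditions of Theorem \ref{thm:main}(i) and Assumption \ref{as:prior} hold, and evaluate $b_1,b_2$ at $\nu_0$. For a large enough constant $C'$, the posterior probability of
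\[
|\nu-\nu_0|\le C'n^{-b_1}\log n,\qquad|\theta-\theta_0|\le C'n^{-b_1}\log^2n,\qquad|\tau-\tau_0|\le C'n^{-b_2}\log n
\]
tends to one almost surely.
\end{theorem}

Assumption \ref{as:prior} holds for any finite-dimensional family that is H\"older continuous in its parameters, if the truth is an interior point near which the prior density is bounded below. No spectral density is required. For the Mat\'ern model with $d\le4$, smooth covariates and a compact parameter set, we may take $\Cc=\Rc$ and $\beta=2$, which gives $b_1=d/(4\nu_0+2d)$ with $\nu$ unknown. This improves the exponent of \citet{LSZ22}, who allow unbounded parameter sets. For that stationary family the likelihood theory of \citet{Cas26b} is more precise. Theorem \ref{thm:post} also covers nonstationary families such as Example \ref{ex:nonstat}, and families such as multiples of Example \ref{ex:riemann}.

\section{Discussion}\label{sec:disc}
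The principal irregular term can be learned at a polynomial rate from the local expansion alone, as the geostatistical principle suggests. The precision associated with the Mat\'ern model requires additional assumptions on the covariance at positive lags, and Theorem \ref{thm:main} quantifies what isotropy and off-diagonal regularity each contribute.

Three questions remain. First, two cases of very rough fields are not settled. We allow unknown local anisotropy only for $\nu\ge d/4$, and the upper bound for $\Ic$ is proved only for $\nu\ge1/4$. The lower bounds need neither restriction.

Second, our lower bounds treat a positive unknown nugget. We do not determine the minimax rate when the data are known to be noiseless.

Third, Theorem \ref{thm:post} concerns priors that put mass near the true covariance. It does not describe a Mat\'ern posterior applied to an arbitrary member of $\Pc$. Theorem \ref{thm:main}(ii) shows that such a posterior cannot contract at the Mat\'ern rate uniformly, but its actual worst-case rate is unknown.

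\newpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\begin{center}{\bf\Large Supplementary Material}\end{center}

Sections \ref{S:filter}--\ref{S:upper} prove the upper bounds, Sections \ref{S:sparse} and \ref{S:lower} the lower bounds, and Section \ref{S:post} the posterior contraction theorem. Constants $C,c>0$ may change from line to line and do not depend on $n$, the scale, the design or the member of the class. The relation $\asymp$ denotes two-sided bounds with such constants, and $\preceq$ is the positive semidefinite order. We always take $n$ large.

\section{Scale Mixtures and Proof of Lemma \ref{lem:filter}}\label{S:filter}
Let $A>2k+d$. Let $\kappa$ be an isotropic correlation function that vanishes for $|t|\ge1$ and has spectral density $f_\kappa(\omega)\asymp(1+|\omega|)^{-A}$. To obtain one, multiply a Mat\'ern correlation of smoothness $(A-d)/2$ by the normalized function $\psi_0*\psi_0$. The spectral density of the product is the convolution of the Mat\'ern density with a nonnegative Schwartz function, so it has the stated order.

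Write
\[
\kappa_u(\mu,\mu')=\iint\kappa\Big(\frac{s-t}{u}\Big)\mu(\ud s)\mu'(\ud t)=\int\widehat\mu\,\overline{\widehat{\mu'}}\,u^df_\kappa(u\omega)\,\ud\omega .
\]
By scaling, $\int_0^\infty u^{2\nu+d-1}f_\kappa(u\omega)\ud u=p_\nu c_\nu|\omega|^{-2\nu-d}$, where $p_\nu$ is a positive smooth function of $\nu$. Hence
\begin{equation}\label{eq:mix}
Q_\nu(\mu,\mu')=p_\nu^{-1}\int_0^\infty u^{2\nu-1}\kappa_u(\mu,\mu')\,\ud u .
\end{equation}
Suppose that $\mu,\mu'$ are contrasts supported in balls of radius $T$ whose centers are $r$ apart. By \eqref{eq:muhat} and the support of $\kappa$,
\begin{equation}\label{eq:kappa}
|\kappa_u(\mu,\mu')|\le C\|\mu\|\|\mu'\|\min(1,T/u)^{2k}\,1\{u>r-2T\}.
\end{equation}
Integrating this bound gives
\begin{equation}\label{eq:decay}
|Q_\nu(\mu,\mu')|\le C\int_0^\infty u^{2\nu-1}|\kappa_u(\mu,\mu')|\,\ud u\le C\|\mu\|\|\mu'\|\,T^{2\nu}(1+r/T)^{2\nu-2k}.
\end{equation}
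The last factor is summable over a lattice of spacing $T$, because $2k-2\nu>d$.

\begin{proof}[Proof of Lemma \ref{lem:filter}]
Translate and rescale so that $x_B=0$ and $h=1$. The cells then have side $1/R$, and
\[
\eta^e:=\mu_B^e-\psi=\int\psi(s)\Big\{\sum_iu_i^e(s)\delta_{s_i}-\delta_s\Big\}\ud s .
\]
Polynomial reproduction gives $|\widehat{\eta^e}(\omega)|\le C\min(1,|\omega|/R)^{2k}$. Integrate against $|\omega|^{-2v-d}(1+|\log|\omega||)$. The integral of $|\widehat{\eta^e}\widehat\psi|$ is at most $CR^{-2k}$, since $\widehat\psi$ is a Schwartz function. The integral of $|\widehat{\eta^e}|^2$ is at most $CR^{-2v}\log R$. This proves (i), with the logarithmic weight accounting for the derivative in $v$.

For (ii), note that $Q_{v,\vartheta}(\psi,\psi)=\bar\vartheta Q_v(\psi,\psi)$ because $\psi$ is radial. The cross terms between $\psi$ and $\eta^e$ are $O(R^{-2k})$, and $2k>2v+d$. By the Cauchy--Schwarz inequality and $\vartheta\le M$, it remains to bound $Q_v(\eta^e,\eta^e)$. Split the integral defining $\eta^e$ according to cells. This gives at most $CR^d$ contrasts, each of total variation at most $CR^{-d}$ and supported within $C/R$ of its cell. By \eqref{eq:decay}, $Q_v(\eta^e,\eta^e)\le CR^d\cdot R^{-2d}R^{-2v}$.
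\end{proof}

\section{Proof of Proposition \ref{prop:frob}}\label{S:frob}
Polarizing \eqref{eq:P} shows that, for contrasts supported in $D\cap\mathbb B(x,T)$,
\begin{equation}\label{eq:polar}
\big|\Cov\{\mu(X),\mu'(X)\}-Q_{\nu,\vartheta(x,\cdot)}(\mu,\mu')\big|\le L(\|\mu\|+\|\mu'\|)^2T^{2\nu+\beta}.
\end{equation}

\subsection{The Classes $\Pc$ and $\Rc$}
For $\Pc$, let $T\in[h,1]$ be dyadic with $T\asymp h^{1-\gamma}$. Group the blocks into $T^{-d}$ cubes $E$ of side $T$, and let $\Gamma_E$ be the corresponding diagonal submatrices of $\Gamma_h$. Write $\Gamma_h=UU^\top$, and let $U_E$ consist of the rows of $U$ that belong to $E$. Then
\[
\|\Gamma_h\|_F=\|U^\top U\|_F=\Big\|\sum_EU_E^\top U_E\Big\|_F\le\sum_E\|\Gamma_E\|_F .
\]
Fix $E$ and $x\in E$. The matrix $\Gamma_E$ has $2(T/h)^d$ rows. By \eqref{eq:polar}, its entries are within $CT^{2\nu+\beta}$ of those of the Gram matrix of the $\mu_B^e$ under $Q_{\nu,\vartheta(x,\cdot)}$. That Gram matrix is positive semidefinite and is dominated by $M$ times the Gram matrix under $Q_\nu$. By \eqref{eq:decay}, the latter has absolute row sums at most $Ch^{2\nu}$, which bounds its operator norm. Therefore
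\[
h^d\|\Gamma_h\|_F\le C(h/T)^d\big\{h^{2\nu}(T/h)^{d/2}+T^{2\nu+\beta}(T/h)^d\big\}\le Ch^{2\nu+d\gamma/2},
\]
where the last step is \eqref{eq:gamma}.

For $\Rc$, the entry of $\Gamma_h$ for blocks $B,B'$ is at most $Ch^{2\nu}\{h^\beta+(1+|x_B-x_{B'}|/h)^{-d}\}$ in absolute value. This follows from Assumption \ref{as:reg} for distant blocks, and from \eqref{eq:P} and the Cauchy--Schwarz inequality for neighboring ones. Summing the squares gives $h^d\|\Gamma_h\|_F\le Ch^{2\nu}(h^\beta+h^{d/2})$.

\subsection{The Class $\Ic$}
For $d=1$ the value of $a$ is the same as for $\Pc$, so let $d\ge2$. Put $a'=d-1+\gamma\ge a$. Let $F$ be the spectral measure of $X$. Let $F_j$ be its restriction to the shell $\Omega_j$, where
\[
\Omega_0=\{|\omega|\le1\},\qquad\Omega_j=\{2^{j-1}<|\omega|\le2^j\}\quad(j\ge1).
\]
Define
\[
\widetilde F_j(\ud\omega)=(2^{-j}|\omega|)^{2k}F_j(\ud\omega),\qquad
H_j=\iint1\{|\omega-\omega'|\le2\}\,\widetilde F_j(\ud\omega)\widetilde F_j(\ud\omega').
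\]

\noindent{\sc Step 1.} We show that
\begin{equation}\label{eq:H}
H_j\le C2^{-j(4\nu+a')}.
\end{equation}
By stationarity, \eqref{eq:polar} applies in every ball of radius at most $1/2$. Let $u=2^{-j}$ and $F^u=|\widehat\psi(u\omega)|^2F$. Then $\widetilde F_j\le CF^u$, and $F^u$ has mass at most $Cu^{2\nu}$. This proves \eqref{eq:H} for bounded $j$, so we may assume that $T=u^{1-\gamma}\le1/4$.

The function $\rho(t)=\int e^{\imath\omega\cdot t}F^u(\ud\omega)$ is the covariance between the contrast $u^{-d}\psi(\cdot/u)$ and its translate by $t$, both applied to $X$. By \eqref{eq:polar} and \eqref{eq:decay},
\[
|\rho(t)|\le Cu^{2\nu}(1+|t|/u)^{-d}+CT^{2\nu+\beta}\qquad(|t|\le T).
\]
Using \eqref{eq:gamma}, we obtain
\[
(2\pi)^d\iint f_\kappa\{T(\omega-\omega')\}F^u(\ud\omega)F^u(\ud\omega')=T^{-d}\int\rho(t)^2\kappa(t/T)\,\ud t\le Cu^{4\nu+d\gamma}.
\]
Since $f_\kappa$ is positive and is bounded below on $\mathbb B(0,3)$, the set $\{|\omega-\omega'|\le3/T\}$ has $\widetilde F_j\otimes\widetilde F_j$-measure at most $Cu^{4\nu+d\gamma}$.

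Now write $\omega=r\zeta$ and $\omega'=r'\zeta'$ in polar coordinates, so that $|\omega-\omega'|^2=(r-r')^2+rr'|\zeta-\zeta'|^2$. By isotropy, $\zeta$ and $\zeta'$ are independent and uniform given the radii. The event $|\omega-\omega'|\le2$ requires $|r-r'|\le2$ and $|\zeta-\zeta'|\le4u$, and the second condition has probability at most $Cu^{d-1}$. For the same radii, $|\omega-\omega'|\le3/T$ holds whenever $|\zeta-\zeta'|\le u/T$, which has probability at least $c(u/T)^{d-1}$. Hence $H_j\le CT^{d-1}u^{4\nu+d\gamma}=Cu^{4\nu+a'}$.

\medskip\noindent{\sc Step 2.} Let $f(s)=\int e^{\imath\omega\cdot s}\varphi(\omega)\widetilde F_j(\ud\omega)$ with $|\varphi|\le1$. If the points $t_i\in D$ lie in distinct cells of a grid of side $1/\ell$, then
\begin{equation}\label{eq:sieve}
\sum_i|f(t_i)|^2\le C(\ell+2^j)^dH_j .
\end{equation}
To see this, multiply $f$ by a fixed Schwartz function that is at least one on $D$ and has Fourier transform supported in the unit ball. The product has spectrum in $\mathbb B(0,2^j+1)$, and by Plancherel's theorem its squared $L^2$ norm is at most $CH_j$. The Plancherel--P\'olya inequality states that $\sum_i|f_1(t_i)|^2\le C\Lambda^d\|f_1\|_2^2$ if $f_1$ has spectrum in $\mathbb B(0,2\Lambda)$ and each cube of side $1/\Lambda$ contains boundedly many $t_i$. Apply it to the product with $\Lambda=\ell+2^j$.

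\medskip\noindent{\sc Step 3.} Write $\Gamma_h=\sum_j\Gamma_{h,j}$, where $\Gamma_{h,j}$ is the contribution of $F_j$, and recall that $h=2^{-J}$.

Let $j\le J$. The column of $\Gamma_{h,j}$ indexed by a filter $\mu'$ has entries $\mu_B^e(f)$, where $f(s)=\int e^{\imath\omega\cdot s}\overline{\widehat{\mu'}(\omega)}F_j(\ud\omega)$. By Taylor's formula, $|\mu_B^e(f)|$ is at most $Ch^k$ times the largest value on $\mathbb B(x_B,3h/8)$ of the derivatives of $f$ of order $k$. By \eqref{eq:muhat}, each such derivative is $Ch^k2^{2kj}$ times a function of the form in Step 2. Apply \eqref{eq:sieve} at the maximizing points with $\ell=1/h$, sum over the $2h^{-d}$ columns, and use \eqref{eq:H}:
\[
h^d\|\Gamma_{h,j}\|_F\le C(2^jh)^{2k}H_j^{1/2}\le Ch^{2\nu+a'/2}(2^jh)^{2k-2\nu-a'/2}.
\]

Let $j>J$. Then $\Gamma_{h,j}=W\mathsf K_jW^\top$, where $\mathsf K_j$ is the $n\times n$ covariance matrix generated by $F_j$ at the sites and $W$ has the orthogonal rows $w_B^e$. By \eqref{eq:weights}, $\|W\|_{\mathrm{op}}^2\le C/(nh^d)$. Applying \eqref{eq:sieve} to each column of $\mathsf K_j$ with $\ell=m$ gives $\|\mathsf K_j\|_F^2\le Cn(m+2^j)^dH_j$. Since $1/m\le h$,
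\[
h^d\|\Gamma_{h,j}\|_F\le C(2^jh)^{d/2}H_j^{1/2}\le Ch^{2\nu+a'/2}(2^jh)^{(1-4\nu-\gamma)/2}.
\]
Both bounds sum geometrically, the second because $\nu\ge1/4$. This completes the proof.\qed

\section{Proofs of Theorem \ref{thm:main}(i) and Proposition \ref{prop:adapt}}\label{S:upper}
Put
\[
\varsigma(h)=n^{-1}h^{-2\nu-d/2},\qquad\epsilon(h)=h^{a/2}+\varsigma(h).
\]
In all three classes $a\le2\beta$, so $h^\beta\le\epsilon(h)$.

\medskip\noindent{\sc Expectations.} Let $\theta_B$ be the average of $\vartheta$ over $B\times S^{d-1}$, so that $h^d\sum_B\theta_B=\theta$. We claim that
\begin{equation}\label{eq:mean}
\EE Z_B^eZ_B^{e'}=\theta_Bh^{2\nu}g(\nu)g_B^{ee'}(\nu)+\tau|w_B^e|^2\,1\{e=e'\}+O\{h^{2\nu}\epsilon(h)\}.
\end{equation}
Apply \eqref{eq:polar} and the bound on the mean in \eqref{eq:P} with $x\in B$ and $T=\sqrt d\,h$. Replace $\vartheta(x,\cdot)$ by its spherical average, and then average over $x\in B$. If $\nu<d/4$, the replacement changes nothing. If $\nu\ge d/4$, Lemma \ref{lem:filter}(ii) bounds its cost by $Ch^{2\nu}R^{-2\nu-d}$, and $R^{-2\nu-d}=\varsigma(h)m^{-2\nu}h^{-d/2}\le\varsigma(h)$. This proves \eqref{eq:mean}.

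\medskip\noindent{\sc Fluctuations.} Let $\|\cdot\|_{\psi_1}$ be the subexponential norm. If $Z\sim\mathcal N(\mathsf b,\Sigma)$ and $\mathsf S$ is symmetric with $\|\mathsf S\|_{\mathrm{op}}\le1$, then
\[
\|Z^\top\mathsf SZ-\EE Z^\top\mathsf SZ\|_{\psi_1}\le C\big(\|\Sigma^{1/2}\mathsf S\Sigma^{1/2}\|_F+|\Sigma^{1/2}\mathsf S\mathsf b|\big)\le C(\|\Sigma\|_F+|\mathsf b|^2).
\]
The first step uses the Hanson--Wright inequality \citep{RV13} for the quadratic part and the Gaussian tail of the linear part. Take $Z=(Z_B^e)_{B,e}$. Then $|\mathsf b|^2\le Ch^{2\nu+\beta-d}$, and $\Sigma-\Gamma_h$ is diagonal with entries at most $C/(nh^d)$. By Proposition \ref{prop:frob}, $h^d(\|\Sigma\|_F+|\mathsf b|^2)\le Ch^{2\nu}\epsilon(h)$.

Let $y_B(v)$ be deterministic functions that are uniformly bounded together with their derivatives, and put $U(v)=h^d\sum_By_B(v)(Z_B^eZ_B^{e'}-\EE Z_B^eZ_B^{e'})$. The preceding bound applies to both $U(v)$ and $U'(v)$. Since $\sup_v|U(v)|\le|U(\nu_-)|+\int|U'(v)|\ud v$, the triangle inequality for $\|\cdot\|_{\psi_1}$ gives
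\begin{equation}\label{eq:conc}
\PP\Big\{\sup_v|U(v)|>Czh^{2\nu}\epsilon(h)\Big\}\le2e^{-z}\qquad(z\ge1).
\end{equation}

\noindent{\sc A deterministic scale.} Take $R_0$ large enough that $g_B^{ee'}\ge1/2$. By \eqref{eq:mean}, \eqref{eq:conc} and Lemma \ref{lem:filter}(i), with probability at least $1-4e^{-z}$,
\begin{equation}\label{eq:V}
V_h(v)=h^{2\nu}g(\nu)\big\{\theta+O(R_0^{-\nu_-}|v-\nu|)+O(z\epsilon(h))\big\}
\end{equation}
holds uniformly in $v$, and so does its analogue at scale $2h$. The constant in the first error term depends only on $d,k,\nu_\pm,M$. As $\epsilon(2h)\le C\epsilon(h)$,
\[
\frac{V_{2h}(v)-4^vV_h(v)}{h^{2\nu}g(\nu)}=\theta(4^\nu-4^v)+O(R_0^{-\nu_-}|v-\nu|)+O(z\epsilon(h)).
\]
The first term has absolute value at least $|v-\nu|/M$. We fix $R_0$ so that the second is at most half of this. Comparing the minimizer with $v=\nu$ yields
\begin{equation}\label{eq:nuh}
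|\widehat\nu(h)-\nu|\le Cz\epsilon(h).
\end{equation}
By \eqref{eq:V}, $|\widehat\theta(h,\nu)-\theta|\le Cz\epsilon(h)$. Using $\widehat\nu(h)$ in place of $\nu$ introduces the factor $h^{2(\nu-\widehat\nu(h))}g(\nu)/g(\widehat\nu(h))$. Thus
\[
|\widehat\theta(h,\widehat\nu(h))-\theta|\le Cz\epsilon(h)\log n
\]
when $z\epsilon(h)\log n\le1$. Otherwise this bound holds because $\widehat\theta$ and $\theta$ lie in $[1/M,M]$.

\medskip\noindent{\sc The selected scale.} If $4\nu+a\ge d$, then $h(\nu)\asymp n^{-2/(4\nu+d+a)}$, and both terms of $\epsilon(h(\nu))$ have order $n^{-b_1}$. If $4\nu+a<d$, then $h(\nu)=h_0$, and the first term dominates and again has order $n^{-b_1}$. This proves the upper bound in Theorem \ref{thm:main}(iii).

Next, $\varsigma(h_*)\le h_*^{d/2}$, so $\epsilon(h_*)\le n^{-2c}$ for some $c>0$. For $z\le n^c$, \eqref{eq:nuh} gives $|\widehat\nu(h_*)-\nu|\le1/\log n$. On that event $\widehat h$ belongs to a deterministic set of boundedly many dyadic numbers, all comparable to $h(\nu)$. A union bound over this set proves the assertions for $\widehat\nu_n$ and $\widehat\theta_n$.

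\medskip\noindent{\sc The nugget.} At scale $h_0$, the bound $g_B^{00}\ge1/2$ and \eqref{eq:decay} give $\|\mu_B^0\|\ge c$. Each block contains boundedly many sites, so $|w_B^0|^2\ge c$. By \eqref{eq:mean},
\[
\EE Z_B^0\{Z_B^0-r_B(v)Z_B^1\}=\tau|w_B^0|^2+O\big[h_0^{2\nu}\{|v-\nu|+\epsilon(h_0)\}\big].
\]
Since \eqref{eq:conc} is uniform in $v$, we get $|\widehat\tau_n-\tau|\le Ch_0^{2\nu}\{|\widehat\nu_n-\nu|+z\epsilon(h_0)\}$ with probability at least $1-Ce^{-z}$. Finally, $n^{-b_1}\le C\epsilon(h_0)$ and $h_0^{2\nu}\epsilon(h_0)\asymp m^{-2\nu-a/2}+n^{-1/2}\asymp n^{-b_2}$.\qed

\begin{proof}[Proof of Proposition \ref{prop:adapt}]
With probability at least $1-C/\log n$, \eqref{eq:nuh} holds with $z=2\log\log n$ at all dyadic scales in $[h_0,h_*]$. On this event the threshold at $h'$ has order $(\log\log n)^2\varsigma(h')$. The scale $h(\nu)\le h_*$ satisfies the condition that defines $\check h$. Indeed, either $h(\nu)=h_0$, or $\epsilon(h')+\epsilon(h(\nu))\le C\varsigma(h')$ for all $h'\le h(\nu)$. Hence $\check h\ge h(\nu)$, and
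\[
|\widehat\nu(\check h)-\nu|\le C(\log\log n)^2\varsigma(h(\nu))+Cz\epsilon(h(\nu))\le C(\log\log n)^2n^{-b_1}.\qedhere
\]
\end{proof}

\section{A Lemma on Sparse Spectral Measures}\label{S:sparse}
We use the following refinement of the partial coloring theorem of \citet{Spe85}.

\begin{lemma}[\citealt{LM15}]\label{lem:LM}
Let $v_1,v_2,\ldots\in\RR^N$ and $c_1,c_2,\ldots\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le N/16$. Then there is $y\in[-1,1]^N$, with at least $N/2$ coordinates equal to $\pm1$, such that $|v_j\cdot y|\le c_j|v_j|$ for all $j$.
\end{lemma}
The published statement has finitely many constraints, and coordinates within an arbitrarily small tolerance of $\pm1$. The form above follows by compactness of the cube. Thinning a measure by repeated partial coloring is the method used by \citet{Mat96} to approximate zonoids. We apply it with thresholds that grow with the lag. Let
\[
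\Phi(r)=\min(r^\beta,r^{2k}),\qquad r\ge0 .
\]

\begin{lemma}\label{lem:sparse}
Let $\lambda$ be a probability measure on $\{1/2\le|\omega|\le1\}\subset\RR^d$, let $\varphi$ be a continuous real function on this set with $|\varphi|\le1$, and let $\Lambda\ge1$. Consider either of two cases:

(a) $p=d$ and $E_\omega(t)=\cos(\omega\cdot t)$;

(b) $p=1$ and $E_\omega(t)$ is the average of $\cos(|\omega|\zeta\cdot t)$ over $\zeta\in S^{d-1}$.

\noindent There is a probability measure $\widetilde\lambda$ on the same set, with at most $C\Lambda^p$ atoms, such that
\[
\Big|\int E_\omega(t)\varphi(\omega)^l(\widetilde\lambda-\lambda)(\ud\omega)\Big|\le C\Lambda^{-d/2}\Phi(|t|/\Lambda)\qquad(t\in\RR^d,\ l=0,1).
\]
The constant $C$ depends only on $d,k,\beta$.
\end{lemma}

\begin{proof}
In case (b), $E_\omega$ is radial, and we regard it as an even function on $\RR$. In both cases it is then the Fourier transform of a probability measure on the unit ball of $\RR^p$, and
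\[
|E_\omega(t)|\le C(1+|t|)^{-(d-p)/2}.
\]
In case (b) this is the usual decay of the Fourier transform of the sphere. Probability measures with a bounded number of atoms on a compact set form a weakly compact set. By weak approximation we may therefore assume that $\lambda$ has finitely many atoms.

\medskip\noindent{\sc One thinning step.} Suppose that the current measure has $N\ge N_0$ atoms. Choose $N'=\lfloor N/2\rfloor$ of them, $\omega_1,\ldots,\omega_{N'}$, with masses $\pi_i\le2/N$. For $y\in[-1,1]^{N'}$ put
\[
\Delta_l(t)=\sum_iy_i\pi_i\varphi(\omega_i)^lE_{\omega_i}(t),\qquad l=0,1,
\]
and let $\Lambda'=\eta N^{1/p}$ for a small constant $\eta$. We apply Lemma \ref{lem:LM} to the following linear forms in $y$. The forms $\partial^\alpha\Delta_l(0)$ with $|\alpha|<2k$ have threshold zero. For $z\in\ZZ^p\setminus\{0\}$, the form $\Delta_l(z)$ has threshold
\[
c_z=(|z|/\Lambda')^{(d-p)/2}\,\Phi(|z|/\Lambda').
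\]
If $\Lambda'\ge1$, the sum in Lemma \ref{lem:LM} is at most $C(\Lambda')^p=C\eta^pN$. It is at most $N'/16$ once $\eta$ is small, and we then take $N_0\ge10$ large enough that $\Lambda'\ge1$. The coefficient vector of $\Delta_l(z)$ has norm at most $CN^{-1/2}|z|^{-(d-p)/2}$. The resulting $y$ therefore satisfies
\begin{equation}\label{eq:lattice}
|\Delta_l(z)|\le C(\Lambda')^{-d/2}\Phi(|z|/\Lambda')\qquad(z\in\ZZ^p).
\end{equation}

We extend \eqref{eq:lattice} to $\RR^p$. Let $\chi$ be a Schwartz function whose Fourier transform equals one on $\mathbb B(0,1)$ and vanishes outside $\mathbb B(0,2)$. Poisson summation gives $\Delta_l(t)=\sum_z\Delta_l(z)\chi(t-z)$. We have $|z|\le(1+|t|)(1+|t-z|)$ and $\Phi(xr)\le x^{2k}\Phi(r)$ for $x\ge1$. Consequently
\[
|\partial^\alpha\Delta_l(t)|\le C(\Lambda')^{-d/2}\Phi\{(1+|t|)/\Lambda'\}\qquad(|\alpha|\le2k).
\]
For $|t|\ge1$ this gives the bound \eqref{eq:lattice} at $t$. For $|t|\le1$, Taylor's formula and the vanishing derivatives at zero give $|\Delta_l(t)|\le C(\Lambda')^{-d/2}(|t|/\Lambda')^{2k}$, which is the same bound.

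After replacing $y$ by $-y$ if necessary, at least $N'/4$ of its coordinates equal $-1$. Replace each $\pi_i$ by $\pi_i(1+y_i)$. Since $\Delta_0(0)=0$, the result is a probability measure. It has at most $0.9N$ atoms, and the two integrals in the lemma have changed by $\Delta_0(t)$ and $\Delta_1(t)$.

\medskip\noindent{\sc Iteration.} Repeat the step as long as $N>\max(N_0,\Lambda^p)$. A step starting from $N$ atoms costs at most $CN^{-d/(2p)}\Phi(|t|/\Lambda)$. The successive values of $N$ decrease geometrically and all exceed $\Lambda^p$, so these costs sum to at most $C\Lambda^{-d/2}\Phi(|t|/\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii) and (iii)}\label{S:lower}
In this section $\nu=\nu_0$, and constants do not depend on $L$ or on the small number $c_0\in(0,1]$ introduced below. The exponent $A$ of Section \ref{S:filter} is taken large in terms of $d,k,\nu_\pm,\beta$, and $A'=A-d-2\nu$.

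We construct two centered models whose data have covariance matrices $\Sigma_0\succeq I_n$ and $\Sigma_1$. Write $\|\mathsf S\|_0=\|\Sigma_0^{-1/2}\mathsf S\Sigma_0^{-1/2}\|_F\le\|\mathsf S\|_F$. Our aim is
\begin{equation}\label{eq:goal}
\|\Sigma_1-\Sigma_0\|_0\le1/2 .
\end{equation}
The Kullback--Leibler divergence is then at most $\frac12\|\Sigma_1-\Sigma_0\|_0^2$, so by Pinsker's inequality the total variation distance is at most $1/4$. Under one of the two models, any estimator then errs by at least half the difference of the parameter values with probability at least $3/8$.

\subsection{Two Scale Mixtures}
If $4\nu+a\ge d$, let $h=2^{-J}$ be $n^{-2/(4\nu+d+a)}$ rounded up to a dyadic number, so that $mh\ge1$. Otherwise let $h=2^{-J}$ be $\varrho/m$ rounded down. In both cases
\[
h^{a/2}\asymp n^{-b_1},\qquad nh^{2\nu}\le Ch^{-d},\qquad J\asymp\log n .
\]
Put $\delta=c_0h^{a/2}$, and for $l=0,1$ define
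\[
K_l(t)=p_\nu^{-1}\int_0^1\kappa(t/u)\,u^{2\nu-1}\varpi_l(u)\,\ud u,\qquad\varpi_0=1,\qquad\varpi_1(u)=(h/u)^{2\delta}.
\]
For part (iii), use $\varpi_1=1+\delta$ instead. By \eqref{eq:mix}, $K_0$ has parameters $(\nu,1)$, and $K_1$ has parameters
\[
(\nu_1,\theta_1)=(\nu-\delta,\ h^{2\delta}p_{\nu-\delta}/p_\nu)\qquad\text{or, in part (iii),}\qquad(\nu_1,\theta_1)=(\nu,\ 1+\delta).
\]
More precisely, it suffices to check \eqref{eq:P} for $T\le\sqrt d$, and by \eqref{eq:kappa} the omitted range $u>1$ contributes at most $C\|\mu\|^2T^{2k}$. Assumption \ref{as:reg} holds for large $L$ by \eqref{eq:decay}. For the first choice of $\varpi_1$ we have $|\theta_1-1|\asymp\delta\log n$. Since $\nu_1\le\nu$, any further error of order $T^{2\nu+\beta}$ in \eqref{eq:P} is admissible for both models.

Split $K_l=K_l^{\mathrm f}+K_l^{\mathrm c}$ into a fine part, $u<h$, and a coarse part, $u\ge h$. Choose the nuggets
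\[
\tau_0=1,\qquad\tau_1=1+K_0^{\mathrm f}(0)-K_1^{\mathrm f}(0).
\]
Direct integration gives $|\tau_1-\tau_0|\asymp\delta h^{2\nu}$ and $|K_1^{\mathrm f}(t)-K_0^{\mathrm f}(t)|\le C\delta h^{2\nu}1\{|t|<h\}$. The fine parts and nuggets together contribute to $\Sigma_1-\Sigma_0$ a matrix $\mathsf D^{\mathrm f}$ with zero diagonal. If $4\nu+a<d$, it vanishes by separation. Otherwise each row has at most $Cnh^d$ nonzero entries, and
\begin{equation}\label{eq:fine}
\|\mathsf D^{\mathrm f}\|_0^2\le C\delta^2n^2h^{4\nu+d}\le C\delta^2h^{-a}=Cc_0^2 .
\end{equation}

The differences in $\nu$ and $\theta$ have the orders asserted in the theorem, and so does the difference in $\tau$ if $4\nu+a<d$. The bound $n^{-1/2}$ for $\tau$ follows separately from \eqref{eq:goal}, by using $K_0$ with nuggets $1$ and $1+n^{-1/2}/2$. It remains to make the coarse parts hard to distinguish without changing the parameters or leaving $\Cc$. We will use the bound
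\begin{equation}\label{eq:varpi}
|\varpi_1(u)-1|\le2\delta\{1+\log(u/h)\}\qquad(u\ge h).
\end{equation}

\subsection{The Case $a=2\beta$}
This case occurs in $\Ic$ and $\Rc$. The argument is of the type used for long-memory time series by \citet{GRS97}. Replace $K_1$ by $K_1^{\mathrm f}+K_0^{\mathrm c}$. Since $\delta\le h^\beta$, the right side of \eqref{eq:varpi} is at most $Cu^\beta$. By \eqref{eq:kappa}, the variance of a contrast changes by at most
\[
C\|\mu\|^2\int_0^\infty u^{2\nu+\beta-1}\min(1,T/u)^{2k}\,\ud u\le C\|\mu\|^2T^{2\nu+\beta}.
\]
The new covariance is isotropic. Its mixing density is at most $Cu^{2\nu_1-1}$, so Assumption \ref{as:reg} still holds by \eqref{eq:decay}. The coarse parts now coincide, and \eqref{eq:fine} gives \eqref{eq:goal} for small $c_0$.

\subsection{The Remaining Cases}
These are $\Pc$ with $a=d\gamma$, $\Ic$ with $a=d-1+\gamma$, and $\Rc$ with $a=d$.

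\medskip\noindent{\sc Step 1: the coarse spectra.} The spectral density of $K_l^{\mathrm c}$ is
\[
f_l(\omega)=p_\nu^{-1}\int_h^1u^{2\nu+d-1}f_\kappa(u\omega)\varpi_l(u)\,\ud u .
\]
It is positive, continuous and radial. With the shells $\Omega_j$ of Section \ref{S:frob},
\begin{equation}\label{eq:shell}
\mathsf m_j:=\int_{\Omega_j}f_0\le C2^{-2\nu j-A'(j-J)_+},\qquad
\sup_{\Omega_j}|f_1/f_0-1|\le C\delta\{1+(J-j)_+\}.
\end{equation}
The first bound follows by integrating $f_\kappa(u\omega)\le C(1+u|\omega|)^{-A}$. For the second, put $u_j=\max(h,2^{-j})$ and insert
\[
\log(u/h)\le(J-j)_++\log_+(u/u_j)
\]
in \eqref{eq:varpi}. The last term vanishes if $j=0$. If $j\ge1$, $\omega\in\Omega_j$ and $u\ge u_j$, then $f_\kappa(u\omega)\asymp(u|\omega|)^{-A}$. Hence
\[
\int_{u_j}^1\log(u/u_j)\,u^{2\nu+d-1}f_\kappa(u\omega)\,\ud u\le C\int_{u_j}^{2u_j}u^{2\nu+d-1}f_\kappa(u\omega)\,\ud u\le Cf_0(\omega),
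\]
which proves \eqref{eq:shell}. In particular $f_1/f_0\le2$ for large $n$.

\medskip\noindent{\sc Step 2: thinning.} For $\Rc$ we make no change. For $\Pc$ and $\Ic$, let $J_1=J+\lfloor\gamma J/d\rfloor$ and
\[
\Lambda_j=2^{\gamma j}\quad(1\le j\le J),\qquad\Lambda_j=2^{\gamma J-d(j-J)}\quad(J<j\le J_1).
\]
For each such $j$, rescale $\mathsf m_j^{-1}f_01_{\Omega_j}\ud\omega$ by $2^{-j}$. Apply Lemma \ref{lem:sparse} to it with $\Lambda=\Lambda_j\ge1$ and with $\varphi$ the rescaled function $f_1/(2f_0)$. For $\Pc$, use case (a) and split each atom equally between $\pm\omega$. For $\Ic$, use case (b) and spread each atom uniformly over its sphere. Undo the rescaling and normalization, and call the result $F_{0,j}$. On all unchanged shells let $F_{0,j}=f_01_{\Omega_j}\ud\omega$. On every shell let
\[
F_{1,j}=(f_1/f_0)F_{0,j}.
\]
The coarse part of model $l$ now has spectral measure $\sum_jF_{l,j}$. It is stationary, and it is isotropic in case (b).

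By the lemma, each $K_l(t)$ has changed by at most
\[
C\sum_{j=1}^{J_1}\mathsf m_j\Lambda_j^{-d/2}\Phi(2^j|t|/\Lambda_j).
\]
Put $b=2\nu+\beta$, so that $\beta<b<2k$. For $j\le J$, identity \eqref{eq:gamma} bounds the $j$th term by $C|t|^bx_j^{-b}\Phi(x_j)$, where $x_j=2^{(1-\gamma)j}|t|$. These terms sum to at most $C|t|^b$, because $x^{-b}\Phi(x)$ decays like a power at both zero and infinity. For $j=J+i$, use $\Phi(x)\le x^b$ and $\gamma(b+d/2)=\beta$. The $j$th term is then at most
\[
C|t|^b\,2^{i\{\beta+d(b+d/2)-A'\}},
\]
which is summable for large $A$. The total change is thus at most $C|t|^{2\nu+\beta}$. It alters the variance of a contrast by at most $C\|\mu\|^2T^{2\nu+\beta}$, so both models belong to $\Cc$ if $L\ge L_0$.

\medskip\noindent{\sc Step 3: effective ranks.} Let $\mathsf v(\omega)=(e^{\imath\omega\cdot s_i})_{i\le n}$ and $\mathsf K_j=\int\mathsf v\mathsf v^*\,\ud F_{0,j}$. Let $e_j$ be the sum of $\min(1,x)$ over the eigenvalues $x$ of $\mathsf K_j$. We claim that
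\begin{equation}\label{eq:rank}
e_j\le Ch^{-a}2^{-c|j-J|}\qquad(j\ge0).
\end{equation}
Let $q=\lceil C(2^j+\log n)\rceil$. For $|\omega|\le2^j$, replacing each exponential by its Taylor polynomial of degree $q-1$ changes $\mathsf v(\omega)$ by at most $\sqrt n(\sqrt d\,2^j)^q/q!\le1$. Let $N_j$ be the dimension of the space of polynomials of degree less than $q$, restricted to the support of $F_{0,j}$. On that support the truncated vectors span a space of dimension at most $N_j$. Hence the eigenvalues of $\mathsf K_j$ after the $N_j$ largest sum to at most $\mathsf m_j$, and $e_j\le N_j+C$. Moreover,
\[
N_j\le\begin{cases}C\Lambda_j^d&\text{for a shell thinned to points},\\ C\Lambda_jq^{d-1}&\text{for a shell thinned to spheres},\\ Cq^d&\text{for an unchanged shell}.\end{cases}
\]

For $j\le J$ we have $q\le C2^{(j+J)/2}$, so $e_j\le C2^{a(j+J)/2}$ in each class. This includes $j=0$, where $N_j\le CJ^d$. For a thinned shell with $j>J$ we have $q\le C2^j$, and the definition of $\Lambda_j$ gives $e_j\le Ch^{-a}2^{-(j-J)}$. For an unchanged shell with $j>J$, use the trace:
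\[
e_j\le n\mathsf m_j\le Ch^{-d}2^{-A'(j-J)}.
\]
This suffices for $\Rc$, where $a=d$. For $\Pc$ and $\Ic$ such a shell has $j-J>\gamma J/d$, so the bound is at most $C2^{-(j-J)}$ once $A'\ge1+d^2/\gamma$. This proves \eqref{eq:rank}.

\medskip\noindent{\sc Step 4: comparison of the two laws.} Let $\mathsf D_j$ be the contribution of the $j$th shell to $\Sigma_1-\Sigma_0$. By \eqref{eq:shell}, which extends to the closed shells by continuity,
\[
\pm\mathsf D_j\preceq C\delta(1+|j-J|)\mathsf K_j .
\]
For symmetric matrices, $\pm\mathsf S\preceq\mathsf S'$ implies $\|\mathsf S\|_F\le\|\mathsf S'\|_F$, because $\tr\{(\mathsf S'-\mathsf S)(\mathsf S'+\mathsf S)\}\ge0$. The same then holds for $\|\cdot\|_0$. Since $\Sigma_0\succeq I_n+\mathsf K_j$,
\[
\|\mathsf K_j\|_0^2\le\tr(\Sigma_0^{-1}\mathsf K_j)\le\tr\{(I_n+\mathsf K_j)^{-1}\mathsf K_j\}\le e_j .
\]
Combining these bounds with \eqref{eq:fine} and \eqref{eq:rank} gives
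\[
\|\Sigma_1-\Sigma_0\|_0\le Cc_0+C\delta\sum_{j\ge0}(1+|j-J|)e_j^{1/2}\le Cc_0+C\delta h^{-a/2}\le Cc_0 .
\]
For small $c_0$ this is \eqref{eq:goal}, which completes the proof.\qed

\section{Proof of Theorem \ref{thm:post}}\label{S:post}
We follow the version of the argument of \citet{Sch65} given by \citet{LSZ22}, which combines a polynomial evidence bound with tests. Let $\ell_\PP$ be the likelihood ratio of a model $\PP$ to $\PP_0$, and let $\delta=n^{-3}$.

For $\PP\in\mathcal U(\delta)$, the covariance matrix of the data differs from the true one by at most $2n\delta$ in Frobenius norm, and the mean vector differs by at most $\sqrt n\delta$. Since $\tau_0\ge1/M$, Pinsker's inequality bounds the total variation distance by $Cn\delta$. Therefore $\PP_0(\ell_\PP<1/2)\le Cn^{-2}$. By Fubini's theorem and Markov's inequality, with probability at least $1-Cn^{-2}$ we have $\ell_\PP\ge1/2$ on at least half the prior mass of $\mathcal U(\delta)$. On that event
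\[
\int\ell_\PP\,\ud\Pi\ge n^{-3p_0}/4 .
\]

Take $z=(3p_0+3)\log n$. Let $E(\PP)$ be the event in Theorem \ref{thm:main}(i) for the parameters of $\PP$, and let $\mathcal B_n$ be the set of models described in Theorem \ref{thm:post}. Suppose that $E(\PP)\cap E(\PP_0)$ is nonempty. Since $b_1$ is bounded away from zero, $|\nu-\nu_0|\le1/\log n$. The rates at $\nu$ and $\nu_0$ are then comparable, and the triangle inequality gives $\PP\in\mathcal B_n$ if $C'$ is large. Thus $\PP\{E(\PP_0)\}\le Cn^{-3p_0-3}$ for every $\PP\notin\mathcal B_n$, and
\[
\EE_0\Big[1_{E(\PP_0)}\int_{\mathcal B_n^c}\ell_\PP\,\ud\Pi\Big]\le Cn^{-3p_0-3}.
\]
Also $\PP_0\{E(\PP_0)^c\}\le Cn^{-3}$. By Markov's inequality, the integral over $\mathcal B_n^c$ is at most $n^{-3p_0-1}$ with probability at least $1-Cn^{-2}$. The posterior probability of $\mathcal B_n^c$ is therefore at most $4/n$ outside an event of probability $Cn^{-2}$. The Borel--Cantelli lemma completes the proof.\qed

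\end{document}
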